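\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.9in,top=1.05in,bottom=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sd}{\mathbin{\triangle}}
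\newcommand{\eps}{\varepsilon}

\title{A complete intersection theorem for hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cH$ be a hereditary family whose maximal members have size at least
$k+R(k-t)$. We prove that if $R\ge C\sqrt t$, where $C$ is an absolute
constant, then every largest $t$-intersecting family of $k$-sets in $\cH$
consists of those with at least $t+r$ points in some $(t+2r)$-set.
The same holds for sets of size at most $k$. For large $R$, such families
remain asymptotically optimal as long as $R\ge\log^4t$. The first range is
best possible up to the constant, and the second up to the power of the
logarithm.
\end{abstract}

\noindent\textbf{Keywords.} Intersecting families, Hereditary families,
Frankl families, Hypercontractivity.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 05D05, 05D40.

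\section{Introduction}

Put $[n]=\{1,\ldots,n\}$. We call $\cF\subseteq2^{[n]}$
\emph{$t$-intersecting} when any two of its members, equal or not, have at
least $t$ common points. For $X\subseteq[n]$, let
\[
 \cS(X)=\{A\subseteq[n]:2|A\cap X|\ge|X|+t\}.
\]
If $|X|=t+2r$ for an integer $r\ge0$, this is a \emph{Frankl family} of
\emph{index} $r$. It is $t$-intersecting, and for $r=0$ it is a
\emph{$t$-star}. Given a family $\cA$, we write $M=M(\cA,t)$ for the largest
value of $|\cA\cap\cS(X)|$ over all Frankl families.

Erd\H{o}s, Ko and Rado~\cite{EKR61} showed that $t$-stars are optimal in
$\binom{[n]}k$ for large $n$, and Frankl~\cite{Frankl78} and
Wilson~\cite{Wilson84} found the exact range $n\ge(t+1)(k-t+1)$.
Frankl and F\"uredi~\cite{FF91} proved that Frankl families are optimal for
$n\ge c\sqrt{t\log(t+1)}\,(k-t+1)$. The restriction on $n$ was then removed.

\begin{theorem}[Ahlswede--Khachatrian,~\cite{AK97}]\label{thm:AK}
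Let $1\le t\le k\le n$. Every $t$-intersecting subfamily of
$\cA=\binom{[n]}k$ has at most $M$ members.
\end{theorem}

Katona~\cite{Katona64} had obtained the same conclusion for $\cA=2^{[n]}$.
Gu and Wu recently proved it for the truncated lattice, as conjectured by
Ahlswede, Bey, Engel and Khachatrian~\cite{ABEK02}.

\begin{theorem}[Gu--Wu,~\cite{GW26}]\label{thm:GW}
Let $1\le t\le k\le n$ and $2k<n+t$. Every $t$-intersecting subfamily of
$\cA=\{A\subseteq[n]:|A|\le k\}$ has at most $M$ members.
\end{theorem}

Both the Boolean lattice and its truncations are \emph{hereditary}, that is,
closed under taking subsets. For $t=1$ nothing more is needed, by the recent
solution of Chv\'atal's conjecture~\cite{Chvatal74}; see
also~\cite{EFF26,Keevash26}.

\begin{theorem}[Chang--Liu--Liu,~\cite{CLL26}]
In every hereditary family, some star is a largest $1$-intersecting subfamily.
\end{theorem}

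For $t\ge2$, Frankl families need not be optimal in a hereditary family.

\begin{example}
Let $t=2$, and let $\cA$ consist of the subsets of $[8]$ that do not contain
$\{5,6,7,8\}$. This family is shifted, so initial segments are the best
choices of $X$. The indices $0,1,2,3$ give $60,75,77,78$ sets. However, the
$78$ members of size at least five, together with $[4]$, form a
$2$-intersecting family.
\end{example}

A natural hypothesis is that the maximal members, or \emph{bases}, are
large. For a nonempty hereditary family $\cH$, let $\mu(\cH)$ be the least
size of a base, and let $\cH^{(s)}$ be the family of its $s$-element members.
From now on $1\le t\le k$ and
\[
 \cA=\bigcup_{s\in I}\cH^{(s)},\qquad k\in I\subseteq\{t,\ldots,k\}.
\]
This covers both the $k$-sets of $\cH$ and its sets of size at most $k$, since
sets smaller than $t$ play no role.

\begin{conjecture}[Borg,~\cite{Borg09}]\label{conj:Borg}
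If $\mu(\cH)\ge(t+1)(k-t+1)$, then some $t$-star is a largest
$t$-intersecting subfamily of $\cA$.
\end{conjecture}

The case $t=1$ contains a conjecture of Holroyd and Talbot~\cite{HT05} on
independent sets in graphs. Borg proved the conclusion for
$\mu(\cH)\ge(k-t)\binom{3k-2t-1}{t+1}+k$, and Kupavskii lowered the bound
considerably.

\begin{theorem}[Kupavskii,~\cite{Kup23}]
Let $\mu=\mu(\cH)$. If $\mu\ge2^{13}k\log_2(2k)$ and
$\mu\ge2^{19}tk\log_2^2(\mu/k)$, then some $t$-star is a largest
$t$-intersecting subfamily of $\cH^{(k)}$.
\end{theorem}

These results concern the range in which stars are optimal. We study what
happens below it, where Frankl families of arbitrarily large index compete.
The size of the bases is measured by a real parameter $R$ with
\begin{equation}\label{eq:R}
 \mu(\cH)\ge k+R(k-t).
\end{equation}
Conjecture~\ref{conj:Borg} corresponds to $R\approx t$. Our main result is a
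complete intersection theorem that holds in every hereditary family once $R$
is of order $\sqrt t$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, if \eqref{eq:R} holds with
$R\ge C\sqrt t$, then every largest $t$-intersecting subfamily of $\cA$
equals $\cA\cap\cS(X)$ for some Frankl family $\cS(X)$.
\end{theorem}

We deduce it from a stability theorem with a much wider range.

\begin{theorem}\label{thm:stab}
There is an absolute constant $C$ such that, if \eqref{eq:R} holds with
$R\ge\max\{C,\log^4t\}$, then for every $t$-intersecting $\cF\subseteq\cA$
with $|\cF|\ge M/2$ there is a Frankl family $\cS(X)$ with
\[
 |\cF\setminus\cS(X)|\le e^{-R^{1/4}}M.
\]
In particular, no $t$-intersecting subfamily of $\cA$ has more than
$(1+e^{-R^{1/4}})M$ members.
\end{theorem}

Neither range can be improved by much. In particular, $\sqrt t$ is the true
order of the threshold in Theorem~\ref{thm:main}, and
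Theorems~\ref{thm:AK} and~\ref{thm:GW} do not extend to hereditary families
in their full ranges.

\begin{proposition}\label{prop:sharp}
Let $R\ge1$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item If $R\le\sqrt t/32$, there are $k$ and $\cH$ satisfying \eqref{eq:R}
such that $\cA=\cH^{(k)}$ has a $t$-intersecting subfamily of size greater
than $M$.
\item If $t\ge(2R)^{CR}$ for a suitable absolute constant $C$, the same holds
with $tM$ in place of $M$.
\end{enumerate}
\end{proposition}

The optimal index obeys the same upper bound as in the theorem of Ahlswede and
Khachatrian.

\begin{corollary}\label{cor:index}
Assume the hypothesis of Theorem~\ref{thm:main}, and let $r\ge0$ be an integer
with $\mu(\cH)\ge(k-t+1)\bigl(2+\frac{t-1}{r+1}\bigr)$. Then some Frankl family
of index at most $r$ gives a largest $t$-intersecting subfamily of $\cA$.
\end{corollary}

With $r=0$, this gives the conclusion of Conjecture~\ref{conj:Borg} whenever
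$\mu(\cH)\ge(\max\{t,C^2\}+1)(k-t+1)$.

Shifting is not available in a general hereditary family. Instead we describe
a set by its symmetric difference with a centre $X$, and move the centre
repeatedly. The scheme is modelled on the spread approximations of Kupavskii
and Zakharov~\cite{KZ24} and their iterated forms for
permutations~\cite{Kup24,KKLS26}. Here the approximating pieces are
Frankl-type families, and their sizes are compared with $M$ rather than with
a star. An eigenvalue count from the proof of Chv\'atal's conjecture
in~\cite{EFF26} lets us work in a product space, and this removes all
dependence on $k$.

\section{Preliminaries}

In this section and the next, \eqref{eq:R} holds and $R$ exceeds a
sufficiently large absolute constant. Implied constants are absolute and
logarithms are natural. If $k=t$, a $t$-intersecting subfamily has at most one
member and all statements are trivial, so we assume $k>t$. Put
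\[
 p=2/R.
\]
For a family $\cG$, let $\cG[U]=\{A\in\cG:U\subseteq A\}$, let
$\cG\sd X=\{A\sd X:A\in\cG\}$, and let $\cG^\uparrow$ be the family of all
sets containing a member of $\cG$. The \emph{trace} of $A$ on $X$ is $A\cap X$.

\subsection{Heights and counting}

Define the \emph{height} of $A$ over $X$ by
\[
 h_X(A)=2|A\cap X|-|X|-t=|A|-t-|A\sd X|.
\]
Thus $\cS(X)$ consists of the sets of nonnegative height. The definition gives
\begin{align}
 h_{X\sd U}(A)&=h_X(A)+2|U\cap(A\sd X)|-|U|,\label{eq:move}\\
 2|A\cap A'|-2t&=h_X(A)+h_X(A')+2|(A\sd X)\cap(A'\sd X)|,\label{eq:meet}\\
 |A\cap X|&=t+h_X(A)+|X\setminus A|.\label{eq:trace}
\end{align}
By \eqref{eq:trace}, every $A\in\cA\cap\cS(X)$ has $|A\cap X|\ge t$ and
$|X\setminus A|\le k-t$. If $|X|<t$, then $\cS(X)$ is empty. If $|X|-t$ is
positive and odd, all heights are odd, so $\cS(X)\subseteq\cS(X\setminus\{y\})$
for $y\in X$. Hence every $\cS(X)$ lies in a Frankl family, and
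$|\cA\cap\cS(X)|\le M$ for all $X$.

For $Y\subseteq X$, put
\[
 \cA(Y,X)=\{A\in\cA:A\cap X=Y\},\qquad
 \cE(Y,X)=\{A\setminus X:A\in\cH,\ |A|\le k,\ A\cap X=Y\}.
\]
The second family is hereditary. The following double count is standard;
compare~\cite{Borg09,Kup23}.

\begin{lemma}\label{lem:lym}
Let $Y\subseteq X$, $t\le|Y|\le k$ and $|X\setminus Y|\le k-t$. Put
$\cE=\cE(Y,X)$ and $s=k-|Y|$. Then $|\cE^{(j-1)}|\le p|\cE^{(j)}|$ for
$1\le j\le s$, and for every $U$,
\[
 |\cE|\le2|\cE^{(s)}|\le2|\cA(Y,X)|,\qquad |\cE[U]|\le p^{|U|}|\cE|.
\]
In particular, for every $W$ with $|W|\ge t$,
\begin{equation}\label{eq:star}
 |\{A\in\cH:W\subseteq A,\ |A|\le k\}|\le2p^{|W|-t}M.
\end{equation}
\end{lemma}

\begin{proof}
Let $B\in\cE^{(j-1)}$. A base containing $Y\cup B$ has at least
$\mu(\cH)-k-|X\setminus Y|\ge(R-1)(k-t)$ points outside $X\cup B$, and each
extends $B$ to a member of $\cE^{(j)}$. Each member of $\cE^{(j)}$ arises at
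most $j\le k-t$ times. This proves the first claim, and summing gives the
bound on $|\cE|$.

Deleting $x$ maps $\cE[\{x\}]$ injectively into the levels below $s$, which
contain at most $p|\cE|$ sets. Repeating this with
$(Y\cup\{x\},X\cup\{x\})$ bounds $|\cE[U]|$. For \eqref{eq:star}, let $Y=X$
be a $t$-subset of $W$.
\end{proof}

\begin{lemma}\label{lem:height}
For every $X$ and every integer $g\ge0$, at most $(2p)^gM$ members of $\cA$
have height at least $g$ over $X$.
\end{lemma}

\begin{proof}
We use induction on $g$, the case $g=0$ being known. Let $g\ge1$, and let
$\cB$ be the family in question, assumed nonempty. Each member contains more
than half of $X$, so some $y\in X$ lies in at least half of the members.

If $y\in A\in\cB$, a base containing $A$ has at least $(R-1)(k-t)$ points $z$
outside $A\cup X$. For each of them, $A'=(A\setminus\{y\})\cup\{z\}$ belongs
to $\cA$ and has height at least $g-1$ over $X\setminus\{y\}$. Since
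$|A'\cap X|\ge t$ by \eqref{eq:trace}, each $A'$ arises at most $k-t$ times.
Therefore $(R-1)|\cB|/2\le(2p)^{g-1}M$.
\end{proof}

\subsection{Product measures}

A \emph{$\sigma$-random} set contains each point independently with
probability $\sigma$, and $\PP_\sigma$ denotes its law. Let $0<\sigma\le1/2$
and $\theta=\sigma/(1-\sigma)$. Put $\phi_i(B)=1$ if $i\in B$ and
$\phi_i(B)=-\theta$ otherwise. The products $\phi_U=\prod_{i\in U}\phi_i$ form
an orthogonal basis of $L^2(\PP_\sigma)$, with $\EE\phi_U^2=\theta^{|U|}$.
We say that $\phi_U$ has degree $|U|$.

We use four known results. Harris's inequality~\cite{Harris60} says that any
two hereditary families are nonnegatively correlated under $\PP_\sigma$.
Hypercontractivity~\cite[Theorem~10.21]{OD14} gives
\begin{equation}\label{eq:hyper}
 \EE f^4\le(9/\sigma)^d(\EE f^2)^2\qquad\text{when }\deg f\le d.
\end{equation}
The third result is the spread lemma of Alweiss, Lovett, Wu and
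Zhang~\cite{ALWZ21}, in the form due to Frankston, Kahn, Narayanan and Park.

\begin{lemma}[\cite{FKNP21}]\label{lem:spread}
There is an absolute constant $K_0$ with the following property. Let $J$ be a
random set of size at most $\ell$, where $\ell\ge2$, such that
$\PP(U\subseteq J)\le q^{|U|}$ for all $U$. If $\sigma\ge K_0q\log\ell$, then
a $\sigma$-random set contains a possible value of $J$ with probability at
least $1/2$.
\end{lemma}

A family $\cZ$ is \emph{$\gamma$-global} if
$\PP_\sigma(B\in\cZ\mid B\cap U=V)\le\gamma^{|U|}\PP_\sigma(\cZ)$ for all
$V\subseteq U$. The fourth result is a level-$d$ inequality for such families.

\begin{lemma}[Keller--Lifshitz--Marcus,~\cite{KLM23}]\label{lem:KLM}
There is an absolute constant $K_1$ with the following property. Let $\cZ$ be
$\gamma$-global, where $\gamma>1$, and let $\alpha=\PP_\sigma(\cZ)>0$. For
$1\le d\le\frac14\log(1/\alpha)$, the degree-$d$ part of $\mathbf1_{\cZ}$ has
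squared norm at most $\alpha^2\bigl(K_1\gamma^2\log(1/\alpha)/d\bigr)^d$.
\end{lemma}

The next lemma produces pairs with small intersection. The polynomial in its
proof encodes identities of the kind used by Friedgut~\cite{Friedgut08}, and
part (ii) is in the spirit of~\cite{KLMS24}.

\begin{lemma}\label{lem:cross}
Let $\cZ,\cZ'$ be nonempty families, and let $\ell$ be the minimum of
$|B\cap B'|$ over $B\in\cZ$ and $B'\in\cZ'$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item If $\sigma\le1/5$, then
$\PP_{1/2}(\cZ)\,\PP_\sigma(\cZ')\le(4\theta)^\ell$.
\item If $\sigma\le1/400$, $L\ge1$, and both families are $6$-global with
$\PP_\sigma$-measure at least $e^{-L}$, then $\ell=O(\sigma L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $B$ and $B'$ independently from the relevant product measures,
conditioned on $\cZ$ and $\cZ'$. Let $\phi_U,\phi'_U$ be the corresponding
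bases, and put $a_U=\EE\phi_U(B)$ and $a'_U=\EE\phi'_U(B')$. The polynomial
\[
 \sum_U(-\zeta)^{|U|}a_Ua'_U=\EE\prod_i\bigl(1-\zeta\phi_i(B)\phi'_i(B')\bigr)
\]
is divisible by $(1-\zeta)^\ell$ and equals $1$ at $\zeta=0$. The maximum
principle, applied to the quotient on $|\zeta|=z>1$, gives
\begin{equation}\label{eq:zero}
 (z-1)^\ell\le\sum_Uz^{|U|}|a_Ua'_U|.
\end{equation}

For (i), Parseval's identity gives $\sum a_U^2=1/\PP_{1/2}(\cZ)$ and
$\sum\theta^{-|U|}(a'_U)^2=1/\PP_\sigma(\cZ')$. Take $z=\theta^{-1/2}\ge2$ in
\eqref{eq:zero}, and use $z-1\ge z/2$ and the Cauchy--Schwarz inequality.

For (ii), put $\alpha=\PP_\sigma(\cZ)$ and $W_d=\sum_{|U|=d}a_U^2$. The
degree-$d$ part of $\mathbf1_{\cZ}$ has squared norm $\alpha^2\theta^{-d}W_d$.
If $1\le d\le\frac14\log(1/\alpha)$, Lemma~\ref{lem:KLM} gives
$W_d\le(36K_1\theta L)^d/d!$. For larger $d$, Parseval's identity gives
$W_d\le\theta^d/\alpha\le(e^4\theta)^d$. Hence
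\[
 \sum_{d\ge0}3^dW_d\le e^{108K_1\theta L}+6e^4\theta\le e^{O(\sigma L)}.
\]
The same holds for $\cZ'$, so \eqref{eq:zero} with $z=3$ yields
$2^\ell\le e^{O(\sigma L)}$.
\end{proof}

\subsection{From hereditary families to product measures}

Ellis, Filmus and Friedgut~\cite{EFF26}, building on~\cite{CLL26}, bound an
intersecting subfamily of a hereditary family by the multiplicity of an
eigenvalue. We apply this device to a function with no terms of low degree.
The resulting bound involves only the stars $\cE[U]$ with $|U|\ge m$. This
matters because $\cE$ itself may be far larger than any of them.

\begin{lemma}\label{lem:transfer}
Let $m\ge0$ be an integer, let $K>0$, and let $\cE$ be a hereditary family with
$|\cE[U]|\le p^{|U|-m}K$ whenever $|U|\ge m$. If $2\sqrt p\le\sigma\le1/2$,
then every $\cG\subseteq\cE$ satisfies
\[
 \PP_\sigma(\cG^\uparrow)\ge\frac14\Bigl(\frac\sigma9\Bigr)^{2m}
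 \min\Bigl\{1,\frac{|\cG|}K\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $\cZ=\cG^\uparrow$ and $\alpha=\PP_\sigma(\cZ)$. We may assume that
$0<\alpha\le\frac14(\sigma/9)^{2m}$. Let $P$ be the orthogonal projection onto
the functions of degree less than $2m$, with $P=0$ if $m=0$. For $f$ in its
range, \eqref{eq:hyper} gives
\[
 \EE f^2\mathbf1_{\cZ}\le(\alpha\,\EE f^4)^{1/2}\le\tfrac12\EE f^2.
\]
Thus $\|\mathbf1_{\cZ}P\mathbf1_{\cZ}\|\le1/2$, and on functions supported on
$\cZ$ the operator $\mathbf1_{\cZ}(1-P)\mathbf1_{\cZ}$ has all eigenvalues at
least $1/2$. Let $u$ be the preimage of $\mathbf1_{\cZ}$ under this operator,
and put $g=(1-P)u$. Then $g=1$ on $\cZ$ and
$\|g\|^2=\langle u,\mathbf1_{\cZ}\rangle\le2\alpha$. Hence
\[
 g=\sum_{|S|\ge2m}c_S\phi_S,\qquad\sum_Sc_S^2\theta^{|S|}\le2\alpha.
\]

Put $c_S=0$ for $|S|<2m$, and consider the multilinear polynomial
$F(x)=\sum_Sc_Sx^S$, where $x^S=\prod_{i\in S}x_i$. Let $A\in\cG$. Then
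$F(x)=1$ when $x_i=1$ for $i\in A$ and the other variables lie in
$\{1,-\theta\}$. By multilinearity this remains true for arbitrary values of
the other variables. On the cube $\{-1,1\}^n$, the function
\[
 v_A=\prod_{i\in A}(1+x_i)=\sum_{B\subseteq A}x^B
\]
therefore satisfies $Fv_A=v_A$. These functions are linearly independent and
lie in the span of $\{x^B:B\in\cE\}$. So the symmetric matrix
$(c_{B\sd B'})_{B,B'\in\cE}$ has eigenvalue $1$ with multiplicity at least
$|\cG|$. The trace of its square gives
\[
 |\cG|\le\sum_Sc_S^2n_S,\qquad n_S=|\{B\in\cE:B\sd S\in\cE\}|.
\]
One of $B$ and $B\sd S$ contains $\lceil|S|/2\rceil$ points of $S$. For
$|S|\ge2m$ it follows that
\[
 n_S\le2\cdot2^{|S|}p^{|S|/2-m}K
 =2\cdot4^m(2\sqrt p)^{|S|-2m}K\le2(2/\theta)^{2m}\theta^{|S|}K.
\]
Consequently $|\cG|\le4(2/\sigma)^{2m}\alpha K$.
\end{proof}

Until the end of Section~\ref{sec:stab}, fix
\[
 \sigma=R^{-1/3},\qquad\lambda=R^{1/4},\qquad Q=e^{2\lambda},\qquad
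 \delta=e^{-4\lambda}.
\]
We now pass from $A$ to $A\sd X$. The points outside $X$ are handled by
Lemma~\ref{lem:transfer}, and those inside by the spread lemma.

\begin{lemma}\label{lem:twosided}
Let $|X|\le Q$, and let $a\ge1$ be an integer. Suppose that $\cG\subseteq\cA$
has at least $\delta M$ members, all of the same height $h\ge-a$ over $X$. Then
\[
 \PP_\sigma\bigl((\cG\sd X)^\uparrow\bigr)\ge\exp\bigl(-O(a\lambda\log R)\bigr).
\]
\end{lemma}

\begin{proof}
All members of $\cG$ miss the same number $j$ of points of $X$. Put
$b=\min\{j,\max\{0,-h\}\}\le a$. Some $b$-subset of $X$ is missed by at least
$Q^{-a}|\cG|$ members. Keep only these members, and delete that subset from
$X$. This raises $h$ by $b$, and the original measure is at least $\sigma^a$
times the new one. We may therefore assume that $|\cG|\ge\eps M$, where
$\eps=e^{-6a\lambda}$, and that either $h\ge0$ or every member of $\cG$
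contains $X$.

Suppose that $h<0$. Then $|X|=t+h$ and $\cG\sd X\subseteq\cE(X,X)$. By
\eqref{eq:star}, Lemma~\ref{lem:transfer} applies with $m=-h\le a$ and $K=2M$.
It gives measure at least $(\sigma/9)^{2a}\eps/8$, as required.

Suppose that $h\ge0$. The families $\cA(Y,X)$, for the traces $Y$ occurring in
$\cG$, are disjoint subfamilies of $\cA\cap\cS(X)$. Remove from $\cG$ all
members with trace $Y$ whenever they form less than an $\eps/2$ fraction of
$\cA(Y,X)$. At least $\eps M/2$ members remain. For each remaining trace $Y$,
apply Lemmas~\ref{lem:lym} and~\ref{lem:transfer} with $m=0$ and
$K=|\cE(Y,X)|$. They show that, with probability at least $\eps/16$, a
$\sigma$-random subset of $[n]\setminus X$ contains $A\setminus X$ for some
$A\in\cG$ with trace $Y$.

Let $J=X\setminus A$ for a uniformly random remaining member $A$. If
$U\subseteq J$, then $h_{X\setminus U}(A)\ge|U|$. Thus Lemma~\ref{lem:height}
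gives $\PP(U\subseteq J)\le(2/\eps)(2p)^{|U|}$. Choose a maximal $U$ with
$\PP(U\subseteq J)\ge(4p)^{|U|}$. Then $2^{|U|}\le2/\eps$, so
$|U|=O(a\lambda)$. Conditioned on $U\subseteq J$, the set $J\setminus U$
satisfies the hypothesis of Lemma~\ref{lem:spread} with $q=4p$ and $\ell=Q$,
and $\sigma\ge4K_0p\log Q$. Hence a $\sigma$-random subset of $X$ contains a
possible value of $J$ with probability at least $\sigma^{|U|}/2$.

The parts of a random set inside and outside $X$ are independent. So the
measure is at least $\sigma^{|U|}\eps/32$.
\end{proof}

\subsection{Kernels}

Passing to a restriction that maximizes a normalized density is the basic
step in~\cite{KZ24,KLMS24}. We maximize the measure of an upward closure
instead. Let $\cF$ be $t$-intersecting and let $L\ge1$. An \emph{$L$-kernel}
of $\cF$ is a triple $(X,h,\cG)$ such that $\cG\subseteq\cF$, every member of
$\cG$ has height $h$ over $X$, and $(\cG\sd X)^\uparrow$ is $3$-global with
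$\PP_\sigma$-measure at least $e^{-L}$.

\begin{lemma}\label{lem:kernel}
Let all members of $\cG\subseteq\cF$ have height $h$ over $X$, and suppose that
$\PP_\sigma((\cG\sd X)^\uparrow)\ge e^{-L}$. Then there are a set $U$ with
$|U|\le2L$ and a nonempty $\cG'\subseteq\cG$ such that
$(X\sd U,\,h+|U|,\,\cG')$ is an $L$-kernel.
\end{lemma}

\begin{proof}
For each $U$, put $\cG_U=\{A\in\cG:U\subseteq A\sd X\}$ and
\[
 \cZ_U=\bigl(\cG_U\sd(X\sd U)\bigr)^\uparrow
 =\{(A\sd X)\setminus U:A\in\cG_U\}^\uparrow.
\]
Choose $U$ to maximize $2^{-|U|}\PP_\sigma(\cZ_U)$, and let $\cG'=\cG_U$. The
maximum is at least $e^{-L}$, so $\PP_\sigma(\cZ_U)\ge e^{-L}$ and $|U|\le2L$.
By \eqref{eq:move}, the members of $\cG'$ have height $h+|U|$ over $X\sd U$.

If $B\cup V\in\cZ_U$, then $B\in\cZ_{U\cup V'}$ for some
$V'\subseteq V\setminus U$. Hence
\[
 \PP_\sigma(B\cup V\in\cZ_U)
 \le\sum_{V'\subseteq V\setminus U}2^{|V'|}\PP_\sigma(\cZ_U)
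 \le3^{|V|}\PP_\sigma(\cZ_U).
\]
As $\cZ_U$ is upward closed, it is $3$-global.
\end{proof}

\begin{lemma}\label{lem:compatible}
Any two $L$-kernels $(X,h,\cG)$ and $(X',h',\cG')$ of $\cF$, equal or not,
satisfy
\[
 |X\sd X'|\le h+h'+O\bigl(\sigma(L+|X\sd X'|)\bigr).
\]
\end{lemma}

\begin{proof}
Put $\Delta=X\sd X'$ and $\cZ=(\cG\sd X)^\uparrow$. Conditioned on $\cZ$, each
point lies in a $\sigma$-random set with probability at most $3\sigma$. By
Markov's inequality, the sets $B\in\cZ$ with $|B\cap\Delta|\le6\sigma|\Delta|$
carry at least half of the measure of $\cZ$. So they form a $6$-global family
of measure at least $e^{-2L}$. The same applies to the second kernel.

By Lemma~\ref{lem:cross}(ii), there are $A\in\cG$ and $A'\in\cG'$ such that
$D=A\sd X$ and $D'=A'\sd X'$ satisfy
\[
 |D\cap D'|=O(\sigma L),\qquad |D\cap\Delta|,\ |D'\cap\Delta|\le6\sigma|\Delta|.
\]
Now $A'\sd X\subseteq D'\cup\Delta$, and
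$h_X(A')=h'+2|D'\cap\Delta|-|\Delta|$ by \eqref{eq:move}. Since
$|A\cap A'|\ge t$, identity \eqref{eq:meet} gives
\[
 0\le h+h'-|\Delta|+2|D'\cap\Delta|+2|D\cap\Delta|+2|D\cap D'|.\qedhere
\]
\end{proof}

\subsection{Choosing a centre}

The next lemma merges many nearly compatible pieces into one. Its point is
that the heights $h_i$ enter the conclusion only after division by
\[
 \rho=(2p)^{-1/3}=(R/4)^{1/3}.
\]

\begin{lemma}\label{lem:centre}
Let $u,\eta\ge0$. Let $\cF_1,\ldots,\cF_s$ be disjoint nonempty subfamilies of
$\cA$ with at least $M/4$ members in total. Suppose that the members of $\cF_i$
have height $h_i\le u$ over $X_i$, and that
\[
 |X_i\sd X_j|\le h_i+h_j+\eta\qquad\text{for all }i,j.
\]
Then there is a set $X$ such that $h_i-|X_i\sd X|\ge-(4\eta+8u/\rho)$ for all
$i$. The members of $\cF_i$ have height at least $h_i-|X_i\sd X|$ over $X$.
\end{lemma}

\begin{proof}
The last assertion holds for every $X$, by \eqref{eq:move}. Choose $X$ to
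maximize
\[
 \Phi(X)=\sum_i|\cF_i|\,\rho^{\,h_i-|X_i\sd X|},
\]
and put $D_i=X_i\sd X$ and $g_i=h_i-|D_i|$. Select an index $i$ with
probability $|\cF_i|\rho^{g_i}/\Phi(X)$. Replacing $X$ by $X\sd\{x\}$
multiplies each term with $x\in D_i$ by $\rho$. Maximality therefore gives
\begin{equation}\label{eq:rare}
 \PP(x\in D_i)\le1/\rho\qquad\text{for every }x.
\end{equation}

Let $g_j=-a$ be the smallest of the $g_i$. We may assume that $a\ge1$. Since
$|X_i\sd X_j|=|D_i|+|D_j|-2|D_i\cap D_j|$, the hypothesis gives
$a\le g_i+\eta+2|D_i\cap D_j|$. Take expectations, using \eqref{eq:rare} and
$|D_j|\le u+a$. We obtain
\begin{equation}\label{eq:a}
 a\le\EE g_i+\eta+2(u+a)/\rho.
\end{equation}

On the other hand, $\Phi(X)\ge\rho^{-a}M/4$. For $g\ge0$, the families with
$g_i=g$ have at most $\rho^{-3g}M$ members in total, by
Lemma~\ref{lem:height}. Hence $\PP(g_i=g)\le4\rho^{a-2g}$, and
\[
 \EE g_i\le\frac a2+\sum_{g>a/2}\Bigl(g-\frac a2\Bigr)4\rho^{a-2g}
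 \le\frac a2+2\sum_{l\ge1}l\rho^{-l}\le\frac a2+\frac18.
\]
As $2/\rho\le1/8$ and $a\ge1$, inequality \eqref{eq:a} now yields
$a/4\le\eta+2u/\rho$.
\end{proof}

\section{Proofs of the main results}

\subsection{Stability (Theorem~\ref{thm:stab})}\label{sec:stab}

Here $\log t\le\lambda$. We first describe one round of an iteration. Suppose
that $\cF'\subseteq\cF$ has at least $M/3$ members, all of height at least $-a$
over $X$, where $a\ge1$ is an integer and $|X|\le Q$. Put
$L=K_2a\lambda\log R$, where the absolute constant $K_2\ge4$ is large enough
for Lemma~\ref{lem:twosided}.

Split $\cF'$ into at most $Q+1$ classes by height over $X$. While some class
has at least $\delta M$ members left, Lemmas~\ref{lem:twosided}
and~\ref{lem:kernel} give an $L$-kernel $(X_i,h_i,\cF_i)$ among them, and we
remove $\cF_i$. By Lemma~\ref{lem:height}, such a class has height at most
$4\lambda\le L$. Thus
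\[
 h_i\le3L,\qquad|X_i\sd X|\le2L.
\]
When the process stops, at most $(Q+1)\delta M$ members are left, and we
discard them. The families $\cF_i$ have at least $M/4$ members in total.

By Lemma~\ref{lem:compatible}, we can apply Lemma~\ref{lem:centre} with $u=3L$
and $\eta=O(\sigma L)$. Since
\[
 4\eta+8u/\rho=O\bigl(LR^{-1/3}\bigr)=O\bigl(aR^{-1/12}\log R\bigr)\le a/2,
\]
we obtain a set $X'$ over which all retained members have height at least
$-\lfloor a/2\rfloor$. Moreover $|X_1\sd X'|\le3L+a$, so $|X'|\le|X|+6L$.

Start with $\cF'=\cF$, $X=\varnothing$ and $a=t$, and repeat this step until
$a=0$. There are at most $1+\log_2t\le2\lambda$ rounds. The values of $a$ sum
to at most $2t$, so the centres always have size at most
$12K_2t\lambda\log R\le Q$. The total number of discarded sets is at most
\[
 2\lambda(Q+1)\delta M\le e^{-\lambda}M,
\]
so at least $M/3$ members are always present. Hence every round is valid.
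At the end the retained members lie in $\cS(X)$, which is contained in a
Frankl family.\hfill\qedsymbol

\subsection{The exact result (Theorem~\ref{thm:main})}

If $C$ is large, then $R\ge C\sqrt t$ implies the hypothesis of
Theorem~\ref{thm:stab}. Let $\cF$ be a largest $t$-intersecting subfamily of
$\cA$, so that $|\cF|\ge M$. There is a set $X$ of size $t+2r$ with
\[
 |\cF\setminus\cS(X)|=\eps M,\qquad\eps\le e^{-R^{1/4}}.
\]
It suffices to show that $\eps=0$, so suppose that $\eps>0$. The family
$\cA\cap\cS(X)$ has between $(1-\eps)M$ and $M$ members, and $\cF$ omits at
most $\eps M$ of them.

By \eqref{eq:star}, we have $1-\eps\le2\binom{t+2r}rp^r$. If $r>10tp$, the
right side is at most $2(e/10+2ep)^r\le0.6$. Therefore
\begin{equation}\label{eq:r}
 r\le10tp,\qquad rp\le40/C^2,\qquad p|X|\le2pt\le R.
\end{equation}

Fix a trace $Y'$ of a member of $\cF\setminus\cS(X)$, and write
$|X\setminus Y'|=r+i$, where $i\ge1$. Put
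\[
 \cG=\{A\setminus X:A\in\cF,\ A\cap X=Y'\}.
\]
We shall bound $|\cG|$ by comparing it with a trace that $\cF$ almost fills.

By Lemma~\ref{lem:height}, at most $4p^2M$ members of $\cA\cap\cS(X)$ have
positive height. Members missing a given $x\in X$ have positive height over
$X\setminus\{x\}$, so there are at most $2pM$ of them. Hence the number of
members that miss at least $i/2$ points of $X\setminus Y'$ is at most
\[
 \frac{2p(r+i)M}{i/2}\le4p(r+1)M\le\frac M4,
\]
by \eqref{eq:r}. So at least $M/2$ members have a trace $Y$ of size $t+r$ that
misses fewer than $i/2$ points of $X\setminus Y'$. For one such $Y$, the family
$\cA(Y,X)$ is nonempty and $\cF$ omits at most a $2\eps$ fraction of it. Also
\[
 \ell:=t-|Y\cap Y'|=i-|X\setminus(Y\cup Y')|>i/2.
\]

Let $\cE=\cE(Y,X)$ and $s=k-|Y|$, and consider the hereditary family
\[
 \cN=\{B\subseteq[n]\setminus X:|B\cap G|<\ell\text{ for some }G\in\cG\}.
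\]
If $B\in\cN$, then $Y\cup B\notin\cF$. Thus Lemma~\ref{lem:lym} gives
\begin{equation}\label{eq:missing}
 |\cN\cap\cE^{(s)}|\le2\eps|\cA(Y,X)|\le2\eps|\cE|\le4\eps|\cE^{(s)}|.
\end{equation}

We claim that each level of $\cN\cap\cE$ below $s$ is at most $p$ times as
large as the next. Let $B\in\cN\cap\cE$ with $|B|<s$, and choose $G\in\cG$
with $|B\cap G|<\ell$. A base containing $Y\cup B$ has at least $(R-1)(k-t)$
points outside $X\cup B$. If $|B\cap G|<\ell-1$, adding any of them keeps $B$
in $\cN\cap\cE$. Otherwise $Y'\cup G$ meets $Y\cup B$ in $t-1$ points, so at
most $k-t+1$ of them lie in $G$, and the rest may be added. In both cases $B$
has at least $R(k-t)/2$ extensions. Each extension arises at most $k-t$ times,
which proves the claim.

Define $\tau$ by $\tau/(1-\tau)=2p$. Under $\PP_\tau$, the probability of $B$
is proportional to $(2p)^{|B|}$. By the claim, level $s$ carries at least half
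of the measure of $\cN\cap\cE$. Harris's inequality and \eqref{eq:missing} now
give
\[
 \PP_\tau(\cN)\le\PP_\tau(\cN\mid\cE)\le8\eps.
\]

This yields two bounds on $\beta=\PP_{1/2}(\cG^\uparrow)$. First, take
$\lfloor R/8\rfloor$ independent $\tau$-random subsets of $[n]\setminus X$. The
complement of their union is a random set of density at least $1/2$. If it
contains a member of $\cG$, then all the chosen sets belong to $\cN$. Hence
$\beta\le(8\eps)^{R/10}$. Second, every set in $\cG^\uparrow$ meets every set
outside $\cN$ in at least $\ell$ points, so Lemma~\ref{lem:cross}(i) gives
$\beta\le2(8p)^{i/2}$. Taking the geometric mean, and using that $R$ is large,
\[
 \beta\le\sqrt2\,(8\eps)^{R/20}(8p)^{i/4}\le\tfrac14\,18^{-4i}(8\eps)^{R/20}.
\]

Apply Lemma~\ref{lem:transfer} to $\cG\subseteq\cE(Y',Y')$, with $\sigma=1/2$,
$m=2i$ and $K=2p^{r+i}M$. Its hypothesis follows from \eqref{eq:star}, since
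$|Y'|=t+r-i$. As $(8\eps)^{R/20}<1$, we obtain
\[
 |\cG|\le2p^{|X\setminus Y'|}(8\eps)^{R/20}M.
\]
Summing over all $Y'\subseteq X$ and using \eqref{eq:r} gives
\[
 \eps\le2(1+p)^{|X|}(8\eps)^{R/20}\le2e^R(8\eps)^{R/20}.
\]
This is impossible for $0<\eps\le e^{-R^{1/4}}$ and large $R$. Hence
$\cF\subseteq\cS(X)$, and $\cF=\cA\cap\cS(X)$ by maximality.\hfill\qedsymbol

\subsection{The optimal index (Corollary~\ref{cor:index})}

Let $|X|=t+2q$ with $q>r$. By Theorem~\ref{thm:main}, it suffices to show that
deleting a uniformly random pair from $X$ does not decrease the expected size
of $\cH^{(s)}\cap\cS(X)$, for each $s\in I$. We may assume that $s\ge t+q$,
since otherwise this family is empty.

Let $w_Y$ count the members of $\cH^{(s)}$ with trace $Y$. Let
$Y'\subset Y\subseteq X$ have sizes $t+q-1$ and $t+q$. Exchanging the point of
$Y\setminus Y'$ for a point outside $X$, as in Lemma~\ref{lem:height}, gives
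\[
 (s-t-q+1)\,w_{Y'}\ge(\mu(\cH)-s-q)\,w_Y.
\]
Since $\mu(\cH)\ge(s-t+1)(2+\frac{t-1}q)$, it follows that
$qw_{Y'}\ge(t+q-1)w_Y$. Summing over all such pairs,
\[
 \binom{q+1}2\sum_{|Y'|=t+q-1}w_{Y'}\ge\binom{t+q}2\sum_{|Y|=t+q}w_Y.
\]
The left side is the total number of sets gained over all deleted pairs, and
the right side is the total number lost.\hfill\qedsymbol

\section{Sharpness (Proposition~\ref{prop:sharp})}

In this section $R\ge1$ is arbitrary. Both examples come from a weighted
problem on a finite set $X_0$. For $\cG\subseteq2^{X_0}$, put
$w(\cG)=\sum_{Y\in\cG}R^{-|Y|}$.

\begin{lemma}\label{lem:realize}
Let $\Lambda\ge1$, let $\cD\subseteq2^{X_0}$ be hereditary, and let
$\cG\subseteq\cD$ be $t$-intersecting with
\[
 w(\cG)>\Lambda\max_{X\subseteq X_0}w(\cD\cap\cS(X)).
\]
Then there are $k$ and $\cH$ satisfying \eqref{eq:R} such that
$\cA=\cH^{(k)}$ has a $t$-intersecting subfamily of size greater than
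$\Lambda M$.
\end{lemma}

\begin{proof}
Let $k>|X_0|$, and take disjoint sets $W_1,\ldots,W_N$ of size
$y=\lceil(R+1)k\rceil$ outside $X_0$. Let $\cH$ consist of all $Y\cup B$ with
$Y\in\cD$ and $B\subseteq W_i$ for some $i$. Then $\mu(\cH)\ge y$, and each
$Y\in\cD$ is the trace on $X_0$ of exactly $N\binom y{k-|Y|}$ members of $\cA$.
As $k\to\infty$, we have $\binom y{k-|Y|}/\binom yk\to R^{-|Y|}$. Fix $k$ so
large that the assumed inequality holds for the weights $\binom y{k-|Y|}$.

If $\cA\cap\cS(X)\ne\varnothing$, then $|X|\le2k$, so $X$ meets at most $2k$ of
the sets $W_i$. A member of $\cA\cap\cS(X)$ that uses any other $W_i$ has its
trace in $\cS(X\cap X_0)$. So for large $N$, the members of $\cA$ with trace in
$\cG$ form the required family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}\textup{(i)}]
Put $r=\lceil\sqrt t\,\rceil+1\le2\sqrt t$. Let $|X_0|=t+2r$, fix an
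$(r+1)$-set $Z\subset X_0$, and let $\cD=\{Y\subseteq X_0:Z\not\subseteq Y\}$.
The complement of a member of $\cD\cap\cS(X_0)$ has at most $r$ points and
meets $Z$. Hence
\[
 \cG=(\cD\cap\cS(X_0))\cup\{X_0\setminus Z\}
\]
is a $t$-intersecting subfamily of $\cD$, strictly heavier than
$\cD\cap\cS(X_0)$.

Put $w_0=\binom{t+2r}rR^{-t-r}$. Since $r(r+1)\ge t+2r$, the fraction of
$r$-subsets of $X_0$ that avoid $Z$ is at most
$(1-\frac{r+1}{t+2r})^r\le1/e$. So $w(\cG)>w_0/2$. For a proper subset
$X\subset X_0$, we may assume that $|X|=t+2(r-i)$ with $1\le i\le r$. Then
\[
 w(\cD\cap\cS(X))\le\Bigl(1+\frac1R\Bigr)^{2i}
 \sum_{j=0}^{r-i}\binom{|X|}jR^{\,j-|X|}
 \le2\Bigl(\frac{4Rr}t\Bigr)^iw_0\le\frac{w_0}2.
\]
Here each term of the sum is at most half the next, and
$\binom{|X|}{r-i}\le(r/t)^i\binom{t+2r}r$. Apply Lemma~\ref{lem:realize} with
$\Lambda=1$.
\end{proof}

The second example uses blocks, as do the known constructions of spread
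intersecting families; see~\cite{ALWZ21}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}\textup{(ii)}]
Put $z=4R$ and $b=\lceil4z\rceil$. Let $X_0$ be the union of $N$ disjoint blocks
of size $b$, and let $\cD$ consist of the sets that contain no entire block.
For $X\subseteq X_0$,
\[
 w(\cD\cap\cS(X))\le\sum_{Y\in\cD}R^{-|Y|}z^{h_X(Y)},
\]
and this sum is $z^{-t}$ times a product over the blocks. A block inside $X$
contributes $G=(4+1/z)^b-4^b$, which is at least $\frac12(4+1/z)^b$ because
$b\ge4z$. Any other block contributes at most $\frac12(4+1/z)^b$, since a
point outside $X$ contributes $1+1/R\le2$ in place of $4+1/z$. Therefore
\[
 w(\cD\cap\cS(X))\le z^{-t}G^N\qquad\text{for all }X\subseteq X_0.
\]

Choose $Y\in\cD$ with probability $R^{-|Y|}z^{h_{X_0}(Y)}/(z^{-t}G^N)$. Its
parts in the blocks are independent. Each block is disjoint from $Y$ with
probability $\beta=z^{-b}/G\ge(5z)^{-b}$. The expected number of points of a
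block $V$ outside $Y$ is at most $2b/(4z+1)\le2$, so $g=\EE(2|Y\cap V|-b)$ lies
between $b-4$ and $b$. Take $N=\lfloor t/(g+\beta/4)\rfloor$. Then
\[
 -\beta N/4-b-1\le\EE h_{X_0}(Y)\le-\beta N/4,\qquad
 \operatorname{Var}h_{X_0}(Y)\le b^2N.
\]
If $t\ge(2R)^{CR}$ with $C$ large, then $\beta^2N\ge256b^2$ and
$\beta N\ge\sqrt t\ge8(b+1)$. By Chebyshev's inequality, with probability at
least $1/2$ the set $Y$ is disjoint from at least $\beta N/2$ blocks and
satisfies
\[
 -\beta N/2\le h_{X_0}(Y)\le-\beta N/8.
\]
Let $\cG$ be the family of these sets.

For $Y,Y'\in\cG$, the set $X_0\setminus Y$ contains at least $\beta N/2$ blocks,
and $X_0\setminus Y'$ meets each of them. So $\cG$ is $t$-intersecting by
\eqref{eq:meet}. Finally,
\[
 w(\cG)\ge\tfrac12z^{\beta N/8}z^{-t}G^N>t\,z^{-t}G^N,
\]
and Lemma~\ref{lem:realize} applies with $\Lambda=t$.
\end{proof}

By Theorem~\ref{thm:stab} and Proposition~\ref{prop:sharp}(ii), the least $R$
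for which Frankl families are always asymptotically optimal has order between
$\log t/\log\log t$ and $\log^4t$. Its exact order is left open. Our argument
also needs $R$ to exceed a large constant, so for small $t$ it does not reach
the exact bound in Conjecture~\ref{conj:Borg}.

\end{document}
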